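\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Square-root cancellation fails for Hecke and Laplace eigenvalues in the level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Poisson model for arithmetic spectra predicts that the eigenvalues of a fixed Hecke operator on $S_k(q,\chi)$ can be counted in any interval with an error $O(q^{1/2+\varepsilon})$. We disprove this for every fixed weight $k\geq2$. If $q$ is a large cube composed of primes $p\equiv1 \pmod 4$, there is a primitive character $\chi$ for which the error is $\gg q^{2/3}/\log q$. The remainder in Weyl's law for Maass forms likewise reaches $q^{2/3}$. For traces of Hecke operators of growing index, square-root cancellation fails for every primitive character to a large odd cube modulus.
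\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation and main results}
Sarnak \cite{Sar87}, Conrey, Duke and Farmer \cite{CDF97} and Serre \cite{Ser97} showed that the eigenvalues of a fixed Hecke operator equidistribute as the underlying space of cusp forms grows. Fix a weight $k\geq 2$ and a prime $\ell$. Let $\chi$ be a primitive character modulo $q$ with $\chi(-1)=(-1)^k$ and $\ell\nmid q$. Then $S_k(q,\chi)$ has a basis $H_k(q,\chi)$ consisting of $d=q^{1+o(1)}$ newforms. By Deligne's theorem their normalised Hecke eigenvalues can be written as
$$\lambda_f(\ell)=2\chi(\ell)^{1/2}\cos\theta_f,\qquad \theta_f\in[0,\pi].$$
As $q\to\infty$, the angles $\theta_f$ equidistribute with respect to the Plancherel measure
$$d\mu_\ell=\frac{2}{\pi}\,\frac{(\ell+1)\sin^2\theta}{(\ell^{1/2}+\ell^{-1/2})^2-4\cos^2\theta}\,d\theta .$$
The error in this law is measured by
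\begin{equation}
\Delta_\ell(q,\chi)=\sup_{I}\big|\#\{f\in H_k(q,\chi):\theta_f\in I\}-d\,\mu_\ell(I)\big|,
\end{equation}
where $I$ runs over subintervals of $[0,\pi]$.

Known upper bounds for such errors save only a logarithm (see \cite{MS09}), but much more is expected. According to the philosophy of arithmetic quantum chaos \cite{Sar95,GJS99}, the angles should behave like independent samples from $\mu_\ell$. This leads to the prediction
\begin{equation}\label{eq:prediction}
\Delta_\ell(q,\chi)\ll_\varepsilon d^{1/2+\varepsilon}.
\end{equation}
When the level is fixed and the weight grows, Gamburd, Jakobson and Sarnak \cite{GJS99} proved that the exponent $1/2$ cannot be lowered. Jung and Sardari \cite{JS20} then showed that the prediction is false along a sequence of weights. Their argument exploits the transition range of the Bessel function $J_{k-1}$, so it gives nothing when $k$ is fixed. In the level aspect, the largest deviations previously known to us come from dihedral forms. These have size $q^{1/2+o(1)}$ and are consistent with \eqref{eq:prediction}.

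\bigbreak
In this paper we show that \eqref{eq:prediction} is false in the level aspect, as are its counterparts for Laplace eigenvalues and for traces of Hecke operators. The cause is non-archimedean. The characters that enter the trace formula at the primes dividing $q$ have a phase with a $p$-adic inflection point. Near that point the phase is linear, and we can choose $\chi$ so that it varies slowly at the real place.

\subsubsection{The levels and the characters}
Throughout, $q=r^3$ with $r>1$ odd. We call $q$ \emph{split} if every prime factor of $r$ is $1$ modulo $4$. In that case we fix an integer $\iota$ with $\iota^2\equiv-1\pmod q$.

Each character $\chi$ modulo $q$ has a \emph{parameter} $a(\chi)\in\Z/r^2\Z$, defined by
\begin{equation}\label{def:parameter}
\chi\Big(\frac{1+z}{1-z}\Big)=e\Big(-\frac{2a(\chi)z}{q}\Big)\qquad\text{for all } z\equiv0\pmod r.
\end{equation}
The character is primitive exactly when $a(\chi)$ is a unit (Lemma \ref{lemma:cayley}). For split $q$ and a positive integer $A$ coprime to $r$ we put
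$$\X_k(A)=\{\chi \bmod q:\ \chi(-1)=(-1)^k,\ a(\chi)\equiv-2\iota A\pmod{r^2}\}.$$
This set consists of $\varphi(r)/2$ primitive characters.

Finally, for a character $\chi$ modulo $N$ and $(n,N)=1$, we define the normalised trace
$$\T_k(N,\chi;n)=\overline{\chi}(n)\,n^{1-k}\operatorname{tr}\big(T_{n^2}\,|\,S_k(N,\chi)\big).$$

\subsubsection{Statement of the results}

\begin{theorem}[Hecke eigenvalues]\label{thm:hecke}
Fix $k\geq2$ and a prime $\ell$. For every sufficiently large split cube $q$ coprime to $\ell$, there is a primitive character $\chi$ modulo $q$ with $\chi(-1)=(-1)^k$ and
$$\Delta_\ell(q,\chi)\gg_{k,\ell}\frac{q^{2/3}}{\log q}.$$
\end{theorem}

\noindent The forms are counted without weights, and the constants are effective. The theorem applies, for example, to $q=p^3$ with $p\to\infty$ and to $q=p^{3j}$ with $j\to\infty$, where $p\equiv 1\pmod 4$ and $p\neq\ell$. It follows from an asymptotic formula.

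\begin{theorem}[Bias of traces]\label{thm:bias}
Fix $k\geq 2$. Let $q=r^3$ be split, let $1\leq A\leq q$ be coprime to $r$, and let $n\geq r^2$ be a divisor of $A$. Then
$$\frac{1}{|\X_k(A)|}\sum_{\chi\in\X_k(A)}\overline{\chi}(\iota)\,\T_k(q,\chi;n)
=i^k\,\frac{k-1}{\pi}\,\frac{\sigma(n^2)}{nA}\,\frac{q}{\varphi(r)}\,J_{k-1}\Big(\frac{4\pi A}{q}\Big)+O_{k,\varepsilon}(q^{1/3+\varepsilon}).$$
\end{theorem}

\noindent In the Poisson model, every moment of $\T_k(q,\chi;n)/\sqrt q$ over $\chi$ is $O(q^\varepsilon)$ when $n\asymp q$. This fails beyond the fourth moment.

\begin{corollary}\label{cor:moments}
Fix $k\geq2$ and $s\geq1$. Let $q$ be a sufficiently large split cube, and suppose that $(n,q)=1$ and $q/100\leq n\leq q/(4\pi)$. Then
$$\frac{1}{\varphi(q)}\sum_{\substack{\chi \text{ primitive}\\ \chi(-1)=(-1)^k}}\Big|\frac{\T_k(q,\chi;n)}{\sqrt q}\Big|^s\gg_{k,s}q^{(s-4)/6}.$$
\end{corollary}

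Next we consider Maass forms. For an even primitive character $\chi$, let $\frac14+t_j^2$ be the eigenvalues of the weight zero cusp forms on $\Gamma_0(q)$ with character $\chi$. The remainder in Weyl's law is
$$R_\chi(T)=\#\{j:0\leq t_j\leq T\}-\frac{\ind(q)}{6}\int_0^T t\tanh(\pi t)\,dt,$$
where $\ind(q)$ is the index of $\Gamma_0(q)$ in $\operatorname{SL}_2(\Z)$.

\begin{theorem}[Laplace eigenvalues]\label{thm:weyl}
Let $\varepsilon>0$. For every sufficiently large split cube $q$, there are an even primitive character $\chi$ modulo $q$ and a number $0\leq T\leq q^{\varepsilon}$ such that
$$|R_\chi(T)|\geq q^{2/3}.$$
\end{theorem}

\noindent Only $q^{1+O(\varepsilon)}$ eigenvalues are being counted here. For comparison, the $\Omega$-theorems of Selberg (see \cite{Hej}) and of Li and Sarnak \cite{LS04} concern a fixed arithmetic surface as $T\to\infty$. They give remainders of size $T^{1/2+o(1)}$, which is the square root of the number of $t_j$ in a unit interval.

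The characters in the results above are special. If the index of the Hecke operator may depend on $\chi$, then square-root cancellation fails for every primitive character, and $q$ need not be split. Write $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$ for the Petersson weights.

\begin{theorem}[Arbitrary characters]\label{thm:every}
Fix $k\geq 2$. Let $q$ be a sufficiently large odd cube and $\chi$ any primitive character modulo $q$ with $\chi(-1)=(-1)^k$.
\begin{enumerate}
\item For any weights $w_f\geq0$ on $H_k(q,\chi)$ of total mass one, there is an integer $m$ coprime to $q$ with $q^{4/3}\leq m\leq q^2(\log q)^2$ and
$$\Big|\sum_{f}w_f\lambda_f(m)\Big|\gg_k q^{-1/3}.$$
In particular, $m^{(1-k)/2}|\operatorname{tr}(T_m\,|\,S_k(q,\chi))|\gg_k q^{2/3}$ for some such $m$.
\item For every $m\geq1$ coprime to $q$,
$$\sum_f\omega_f\lambda_f(m)=\delta_{m=1}+O_{k,\varepsilon}\big(m^{1/4}q^{-5/6}(mq)^\varepsilon\big).$$
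\end{enumerate}
\end{theorem}

\noindent The second part shows that, for the Petersson weights, the exponent $1/3$ in the first part is optimal in that range of $m$.

\begin{remark}[Related ideas in the literature]
Knightly and Li \cite[\S 9]{KL13} observed that a twisted Kloosterman sum modulo $p^3$ can have size $p^2$. This is the local phenomenon behind our theorems. Degenerate character sums to cube moduli are also central to the work of Petrow and Young \cite{PY23}. Our main task is to detect the phenomenon in unweighted eigenvalue counts for a fixed operator, where the Petersson and Kuznetsov formulas do not apply directly. In Proposition \ref{prop:class-numbers} we evaluate sums of class numbers by reading the trace formula backwards. That device is due to Birch \cite{Bir68}, and Kaplan and Petrow \cite{KP17} used it with congruence conditions.
\end{remark}

\begin{remark}[Limitations]
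The method needs a highly ramified nebentypus, and it does not decide the analogue of \eqref{eq:prediction} for the trivial character. We also do not prove that $2/3$ is the largest exponent attained by $\Delta_\ell(q,\chi)$.
\end{remark}

\subsection{Notation and conventions}
We write $e(x)=e^{2\pi ix}$. The number and the sum of the divisors of $n$ are $\tau(n)$ and $\sigma(n)$, and $\ind(N)=N\prod_{p|N}(1+p^{-1})$. A bar over a residue class denotes its inverse. The Gauss sum of a character $\psi$ modulo $q$ is $G(\psi)$, and $\E$ denotes an average over a finite set. Implied constants may depend on $k$, $\ell$ and $\varepsilon$.

The Chebyshev polynomials $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$ are orthonormal for the measure $\frac2\pi\sqrt{1-x^2}\,dx$. We use the standard integrals
\begin{equation}\label{eq:integrals}
\frac2\pi\int_{-1}^1U_j(x)e^{iyx}\sqrt{1-x^2}\,dx=2i^j(j+1)\frac{J_{j+1}(y)}{y},
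\qquad \int_0^\pi U_{2j}(\cos\theta)\,d\mu_\ell=\ell^{-j}.
\end{equation}

\subsection{Structure of the paper}
\begin{itemize}
\item Section 2 records the trace formulas and the functional equation that we need.
\item Section 3 contains the computations modulo $q$.
\item Section 4 proves Theorem \ref{thm:bias}, and deduces Theorem \ref{thm:hecke} and Corollary \ref{cor:moments}.
\item Section 5 proves Theorem \ref{thm:weyl}.
\item Section 6 proves Theorem \ref{thm:every}.
\end{itemize}

\section{Background theory}
\subsection{The Eichler--Selberg trace formula}
Let $\chi$ be any character modulo $N$, let $k\geq2$ satisfy $\chi(-1)=(-1)^k$, and let $(n,N)=1$. In our normalisation, the trace formula \cite[Theorem 2.2]{SV91} reads
\begin{equation}\label{eq:ES}
\begin{split}
\T_k(N,\chi;n)={}&-\frac1{2n}\sum_{|t|<2n}U_{k-2}\Big(\frac t{2n}\Big)\sum_{u}h_w\Big(\frac{t^2-4n^2}{u^2}\Big)\frac{\ind(N)}{\ind(N/(N,u))}\sum_{x}\chi(x\overline n)\\
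&+\frac{(k-1)\ind(N)}{12n}+\delta\,\frac{\sigma(n^2)}{n}+O\big(\tau(n^2)\tau(N)B\big).
\end{split}
\end{equation}
The implied constant is absolute, and the notation is as follows.
\begin{itemize}
\item The integer $u\geq1$ is such that $(t^2-4n^2)/u^2$ is a discriminant, and $h_w$ is the class number divided by half the number of units. Thus $\sum_uh_w((t^2-4n^2)/u^2)$ is the Hurwitz class number $H(4n^2-t^2)$.
\item The variable $x$ runs over the classes modulo $N$ that contain a solution of $x^2-tx+n^2\equiv0$ modulo $N\cdot(N,u)$.
\item We have $\delta=1$ if $k=2$ and $\chi$ is principal, and $\delta=0$ otherwise.
\item The error term bounds the hyperbolic and unipotent contributions. One may take $B=N^{1/2}$ in general, and $B=1$ if $\chi$ is primitive.
\end{itemize}
Deligne's bound \cite{Del74} and the estimate $\dim S_k(N,\chi)\ll k\ind(N)$ give, again with an absolute constant,
\begin{equation}\label{eq:deligne}
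\T_k(N,\chi;n)\ll k\ind(N)\,\tau(n^2).
\end{equation}
For primitive $\chi$ modulo $q$, the case $n=1$ of \eqref{eq:ES} shows that $d=\frac{k-1}{12}\ind(q)+O(\tau(q))$.

\subsection{The Selberg trace formula}
Let $\chi$ be even and primitive modulo $q$. Let $g\in C_c^\infty(\R)$ be even with $g(0)=0$, and put $h(t)=\int_\R g(v)e^{itv}dv$. Then
\begin{equation}\label{eq:STF}
\begin{split}
\sum_jh(t_j)-\frac{\ind(q)}{6}\int_0^\infty h(t)\,t\tanh(\pi t)\,dt={}&\sum_{\gamma}\Theta_\chi(\gamma)\frac{\log N\gamma_0}{\sqrt{t_\gamma^2-4}}\,g(\log N\gamma)\\
&+O\Big(q^\varepsilon|h(0)|+q^\varepsilon\int_\R|h(t)|\log^2(2+|t|)\,dt\Big).
\end{split}
\end{equation}
Here $\gamma$ runs over the conjugacy classes of $\operatorname{SL}_2(\Z)$ of trace $t_\gamma>2$, the class $\gamma_0$ is the primitive class underlying $\gamma$, and $N\gamma$ is the square of the larger eigenvalue. The function $\Theta_\chi$ is the character induced from $\Gamma_0(q)$. Explicitly,
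\begin{equation}\label{eq:induced}
\Theta_\chi(\gamma)=\sum_{L\in\mathbb{P}^1(\Z/q\Z),\ \gamma L=L}\chi(w_L),
\end{equation}
where $w_L$ is the eigenvalue of $\gamma$ on the line $L$. Since $\chi$ and $\overline\chi$ have the same spectrum, the convention for the nebentypus plays no role.

Formula \eqref{eq:STF} is the trace formula with a character \cite{Hej}, with the remaining terms estimated as follows. There are $O(\tau(q))$ elliptic classes, and $O(\tau(q))$ cusps are singular for $\chi$. The other cusps contribute multiples of $g(0)$. Up to gamma and exponential factors, the scattering determinant is a product of $O(\tau(q))$ quotients of Dirichlet $L$-functions \cite{Hux84}. Their characters are primitive modulo the odd cube $q$, hence not real. The classical zero-free region therefore bounds the logarithmic derivative of the determinant at $\frac12+it$ by $O(q^\varepsilon\log^2(2+|t|))$.

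By Dirichlet's class number formula and Siegel's theorem, every integer $t\geq3$ satisfies
\begin{equation}\label{eq:siegel}
\sum_{t_\gamma=t}\frac{\log N\gamma_0}{\sqrt{t^2-4}}\gg L\Big(1,\Big(\frac{t^2-4}{\cdot}\Big)\Big)\gg_\varepsilon t^{-\varepsilon}.
\end{equation}

\subsection{Twists of newforms}\label{section:twists}
Let $f\in H_k(q,\chi)$ with $\chi$ primitive. Let $\psi$ be a character modulo $q$ such that $\psi$ and $\chi\psi$ are both primitive. Then
$$F(z)=\sum_{m\geq1}\lambda_f(m)\psi(m)m^{(k-1)/2}e(mz)$$
is a newform of level $q^2$. Its root number is
\begin{equation}\label{eq:root-number}
\epsilon(F)=\epsilon_k\,\frac{G(\psi)G(\chi\psi)}{q},
\end{equation}
where $|\epsilon_k|=1$ and $\epsilon_k$ depends only on $k$.

To see this, let $p^j\|q$. The local component of $f$ at $p$ is the principal series attached to $\eta$ and $\eta^{-1}\chi_p$ for some unramified character $\eta$. Its twist has $\epsilon$-factor $\epsilon(\eta\psi_p)\epsilon(\eta^{-1}\chi_p\psi_p)$ by \cite[\S3]{JL70}. Both characters have conductor $p^j$, so the factors $\eta(p)^{\pm j}$ cancel.

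Writing $\overline F$ for the form with conjugate coefficients, the functional equation becomes
\begin{equation}\label{eq:fricke}
F(iy/q)=\epsilon(F)\,y^{-k}\,\overline{F}\big(i/(qy)\big)\qquad(y>0).
\end{equation}

\section{Characters to a cube modulus}
The computations of this section all rest on one property of the map $c(z)=(1+z)/(1-z)$. Its logarithm is odd in $z$, so it is linear modulo $r^3$ when $r\mid z$.

\subsection{Linearisation}
\begin{lemma}\label{lemma:cayley}
The map $c$ is an isomorphism from $r\Z/q\Z$ onto the group of units modulo $q$ that are $1$ modulo $r$, and $c(z)\equiv1+2z+2z^2\pmod q$. Thus \eqref{def:parameter} defines $a(\chi)$. A character is primitive if and only if its parameter is a unit. The characters with a given parameter and parity form a coset of the group of even characters modulo $r$.
\end{lemma}
\begin{proof}
We have $c(z)c(z')=c((z+z')/(1+zz'))$. If $r$ divides $z$ and $z'$, then $(z+z')zz'\equiv0\pmod q$, so $c$ is a homomorphism. Since $r$ is odd, it has the inverse $w\mapsto(w-1)/(w+1)$.

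A character $\chi$ factors modulo $q/p$ exactly when $\chi(c(z))=1$ for all $z\equiv0\pmod{q/p}$. This happens exactly when $p\mid a(\chi)$. The last assertion holds because $-1\not\equiv1\pmod r$.
\end{proof}

\begin{lemma}\label{lemma:linear}
Let $q$ be split, $n\mid A$ and $t\in\Z$. For a root $w$ of $w^2-t\overline nw+1\equiv0\pmod q$, put
$$K(w)=\E_{\chi\in\X_k(A)}\overline\chi(\iota)\chi(w).$$
If $r\nmid t$, then $K(w)=0$ for every root $w$. If $r\mid t$, then
$$\sum_wK(w)=e\Big(\frac{At}{nq}\Big)+(-1)^ke\Big(-\frac{At}{nq}\Big).$$
\end{lemma}
\begin{proof}
By orthogonality of the even characters modulo $r$, we have $K(w)=0$ unless $w\equiv\pm\iota\pmod r$. This congruence forces $r\mid t$.

Suppose that $r\mid t$. By Hensel's lemma there is exactly one root $w_+\equiv\iota\pmod r$, and its inverse $w_-$ is the only root congruent to $-\iota$. Write $w_+=\iota c(z)$ with $r\mid z$. Then $w_-=-\iota c(-z)$, and
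$$t\overline n\equiv w_++w_-\equiv\iota\big(c(z)-c(-z)\big)\equiv4\iota z\pmod q.$$
Hence every $\chi\in\X_k(A)$ satisfies
$$\overline\chi(\iota)\chi(w_+)=\chi(c(z))=e\Big(\frac{4\iota Az}{q}\Big)=e\Big(\frac{(A/n)t}{q}\Big).$$
Similarly $\overline\chi(\iota)\chi(w_-)=\chi(-1)\chi(c(-z))$, which gives the second term.
\end{proof}

\subsection{Gauss sums and Kloosterman sums}
The next two lemmas are needed only in Section 6. They do not require $q$ to be split.

\begin{lemma}\label{lemma:gauss}
Let $\psi$ be primitive modulo $q$ with parameter $a$. For characters $\xi$ modulo $r^2$ and $\vartheta$ modulo $r$,
$$G(\psi\xi)\,G(\overline\psi\vartheta\xi)=q\,\psi(-1)\,\vartheta(-a)\,\xi(-a^2).$$
\end{lemma}
\begin{proof}
The left side is
$$\sum_{x,y}\psi(x\overline y)\,\xi(xy)\,\vartheta(y)\,e\Big(\frac{x+y}{q}\Big),$$
where $x$ and $y$ run over units modulo $q$. Multiplying both $x$ and $y$ by $1+r^2b$ does not change the character values. Averaging over $b$ modulo $r$ therefore restricts the sum to $r\mid x+y$.

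Such pairs can be written uniquely as $x=v(1+z)$, $y=-v(1-z)$, with $v$ a unit modulo $q$ and $z\in r\Z/q\Z$. The summand becomes
$$\psi(-1)\,\xi(-v^2)\,\vartheta(-v)\,e\Big(\frac{2(v-a)z}{q}\Big).$$
The sum of the exponential over $z$ is $r^2$ if $v\equiv a\pmod{r^2}$ and zero otherwise. There are $r$ such values of $v$.
\end{proof}

\begin{lemma}\label{lemma:kloosterman}
Let $\chi$ be primitive modulo $q$, let $q\mid C$ and let $(m,q)=1$. Then
$$S_\chi(m,1;C):=\sideset{}{^*}\sum_{x\bmod C}\chi(x)\,e\Big(\frac{mx+\overline x}{C}\Big)\ll q^{1/6}C^{1/2+\varepsilon}.$$
\end{lemma}
\begin{proof}
We factor the sum by the Chinese remainder theorem and use Weil's bound at the primes not dividing $q$. Let $p^{3b}\|q$ with $b\geq1$, and let $P=p^j\|C$. The factor at $p$ has the shape
$$S=\sideset{}{^*}\sum_{x\bmod P}\chi_p(x)\,e\Big(\frac{m_1x+m_2\overline x}{P}\Big),\qquad p\nmid m_1m_2.$$
It suffices to show that $|S|\leq 2P^{1/2}$ if $j>3b$, and that $|S|\leq4P^{2/3}$ if $j=3b$.

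Put $R=p^{\lceil j/3\rceil}$, so that $R^2\mid P$ and $P\mid R^3$. For $R\mid z$ we have $\chi_p(c(z))=e(-2a'z/P)$ with an integer $a'$ divisible by $p^{j-3b}$. Write $x=x_0c(z)$, where $x_0$ runs over representatives of the units modulo $R$. Then
$$|S|\leq\sum_{x_0}\Big|\sum_{z\in R\Z/P\Z}e\Big(\frac{2\alpha(x_0)z+2\beta(x_0)z^2}{P}\Big)\Big|,$$
where
$$\alpha(x)=m_1x-m_2x^{-1}-a',\qquad \beta(x)=x\alpha'(x)=m_1x+m_2x^{-1}.$$
Let $D=(\beta(x_0),P/R^2)$. The inner Gauss sum vanishes unless $RD\mid\alpha(x_0)$, and in that case it has modulus $(DP)^{1/2}$.

If $j>3b$, then $p\mid\alpha(x_0)$ implies $p\nmid\beta(x_0)$. So $D=1$, and at most two classes $x_0$ contribute.

If $j=3b$, then $D\leq R$, so each inner sum is at most $P^{2/3}$. At most two classes have $D=R$, since they satisfy $m_1x_0^2\equiv-m_2\pmod R$. If $D<R$ and $RD\mid\alpha(x_0)$, Hensel's lemma shows that $x_0$ is congruent modulo $R$ to a root of $\alpha$ in $\Z_p^\times$. There are at most two such roots.
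\end{proof}

\section{Hecke eigenvalues}
We apply the trace formula twice. At level $q$, Lemma \ref{lemma:linear} turns the average in Theorem \ref{thm:bias} into a sum of class numbers over $t\equiv0\pmod r$ with a slowly varying weight. Such sums also occur in the trace formula at level $r$. The spaces of cusp forms at that level are small, so Deligne's bound is enough to evaluate them.

\subsection{Class numbers in a progression}
Let $q$, $A$ and $n$ be as in Theorem \ref{thm:bias}. Consider the even measure on $[-1,1]$ given by
$$\nu=\frac1n\sum_{\substack{|t|<2n\\ r\mid t}}H(4n^2-t^2)\,\delta_{t/2n},$$
and put $M=2\sigma(n^2)/(n\varphi(r))$.

\begin{proposition}\label{prop:class-numbers}
Uniformly in $j\geq0$,
$$\int U_j\,d\nu=\delta_{j=0}M+O\big((j+1)q^{1/3+\varepsilon}\big).$$
\end{proposition}
\begin{proof}
For odd $j$ the integral vanishes. For even $j$, apply \eqref{eq:ES} at level $r$ and weight $j+2$ to each even character $\xi$ modulo $r$. Multiply by $\overline\xi(\iota)$ and average over $\xi$.

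In the first line of \eqref{eq:ES}, only the classes $x\equiv\pm\iota n\pmod r$ survive. They can occur only if $r\mid t$. In that case $t^2-4n^2$ is coprime to $r$, so $(r,u)=1$ for every $u$, and both classes do occur. The first line therefore contributes $-\int U_j\,d\nu$.

The term containing $\delta$ is present only for $j=0$ and the principal character, which has weight $2/\varphi(r)$ in the average. It contributes $\delta_{j=0}M$. The other two terms are $O((j+1)q^{1/3+\varepsilon})$, and so is the left side by \eqref{eq:deligne}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}
Apply \eqref{eq:ES} at level $q$, multiply by $\overline\chi(\iota)$ and average over $\X_k(A)$. These characters are primitive and $n\geq r^2$, so the second line of \eqref{eq:ES} is $O(q^{1/3+\varepsilon})$.

In the first line we use Lemma \ref{lemma:linear} with $w=x\overline n$. Only the terms with $r\mid t$ remain, and for these $(q,u)=1$. With $y=4\pi A/q$, the first line equals
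$$-\frac12\int U_{k-2}(x)\big(e^{iyx}+(-1)^ke^{-iyx}\big)\,d\nu(x)=-\int U_{k-2}(x)e^{iyx}\,d\nu(x).$$
The equality holds because $\nu$ is even and $U_{k-2}$ has parity $(-1)^k$.

Now expand $U_{k-2}(x)e^{iyx}=\sum_{j\geq0}b_jU_j(x)$. The $b_j$ are the sine coefficients of the smooth periodic function $\sin((k-1)\theta)e^{iy\cos\theta}$. Since $0<y\leq4\pi$, we have $b_j\ll_k(j+1)^{-4}$. Proposition \ref{prop:class-numbers} gives
$$\E_{\chi\in\X_k(A)}\overline\chi(\iota)\,\T_k(q,\chi;n)=-b_0M+O(q^{1/3+\varepsilon}).$$
By \eqref{eq:integrals} we have $-b_0=2i^k(k-1)J_{k-1}(y)/y$, and this yields the stated main term. \qed

\subsection{Proof of Theorem \ref{thm:hecke} and Corollary \ref{cor:moments}}
Choose $A=\ell^j$ so that $y=4\pi A/q$ lies in $(1/\ell,1]$. Then $j\ll\log q$ and $J_{k-1}(y)\gg1$. The Hecke relations give $\T_k(q,\chi;\ell^j)=\sum_fU_{2j}(\cos\theta_f)$, and hence
$$W(\chi):=\sum_{f\in H_k(q,\chi)}2\cos(2j\theta_f)=\T_k(q,\chi;A)-\T_k(q,\chi;A/\ell).$$
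For large $q$, Theorem \ref{thm:bias} applies to both $n=A$ and $n=A/\ell$. The two values of $\sigma(n^2)/n$ differ by $A+A^{-1}$, so
$$\E_{\chi\in\X_k(A)}\overline\chi(\iota)W(\chi)=i^k\,\frac{k-1}{\pi}\,(1+A^{-2})\,\frac{q}{\varphi(r)}\,J_{k-1}(y)+O(q^{1/3+\varepsilon}).$$
Since $q/\varphi(r)\geq q^{2/3}$, some $\chi\in\X_k(A)$ satisfies $|W(\chi)|\gg q^{2/3}$.

The function $2\cos(2j\theta)$ has total variation $8j$ on $[0,\pi]$. By \eqref{eq:integrals}, its integral against $\mu_\ell$ is $(1-\ell)/A$. Integration by parts gives
$$|W(\chi)|\leq 8j\,\Delta_\ell(q,\chi)+\frac{\ell d}{A}\ll\Delta_\ell(q,\chi)\log q+q^\varepsilon.$$
This proves Theorem \ref{thm:hecke}.

For the corollary, take $A=n$ in Theorem \ref{thm:bias}. The main term is again $\gg q^{2/3}$. By H\"older's inequality, the average of $|\T_k(q,\chi;n)|^s$ over $\X_k(n)$ is $\gg q^{2s/3}$. The claim follows because $|\X_k(n)|/\varphi(q)=q^{-2/3}/2$. \qed

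\section{Laplace eigenvalues}
For Maass forms the bias comes from closed geodesics of length about $2\log q$. A test function supported at such lengths would normally magnify any exceptional eigenvalues by a power of $q$, and these could then account for the bias. We avoid this by using slightly longer geodesics, for which the phase in Lemma \ref{lemma:linear} oscillates. If the test function oscillates in the same way, the geometric side is a sum of non-negative terms and the exceptional spectrum is negligible.

\subsection{The test function}
We may assume $\varepsilon<1$. Put $\eta=\varepsilon/2$, $X=q^{1+\eta}$ and $T_1=q^{3\eta/2}$. Fix a smooth function $V\geq0$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. Define
$$g(v)=\cos\Big(\frac{2\pi Y(v)}{q}\Big)V\Big(\frac{Y(v)}{X}\Big),\qquad Y(v)=2\cosh(v/2),$$
and let $h$ be the Fourier transform of $g$. Note that $g(0)=0$ and $Y(\log N\gamma)=t_\gamma$.

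\begin{lemma}\label{lemma:test}
Let $B>0$. We have $h(t),h'(t)\ll_{B,\eta}(q+|t|)^{-B}$ if $t$ is real with $|t|\geq T_1$, or if $t$ is complex with $|t|\leq1/2$. Moreover
$$\int_0^{T_1}\big(|h(t)|+|h'(t)|\big)\,dt\ll T_1^{1/2}\log q.$$
\end{lemma}
\begin{proof}
The function $g$ is bounded and supported where $|v|=2\log X+O(1)$. On this set, the first derivative of $2\pi Y(v)/q$ has size $\asymp q^\eta$ and the higher derivatives are $O(q^\eta)$. Every derivative of $V(Y(v)/X)$ is bounded.

In both ranges of $t$, the phases $v\operatorname{Re}t\pm2\pi Y(v)/q$ therefore have derivative $\gg q^\eta+|t|$ in absolute value. The factor $e^{-v\operatorname{Im}t}$ and its derivatives are $O(X)$. Repeated integration by parts proves the first claim. The second follows from the Cauchy--Schwarz inequality and Plancherel's theorem, applied to $g(v)$ and $vg(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}
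Let $\X=\X_0(1)$, which consists of even primitive characters. Write $Z(\chi)$ for the left side of \eqref{eq:STF}.

We first bound the average of $\overline\chi(\iota)Z(\chi)$ from below. Each $w_L$ in \eqref{eq:induced} is a root of $w^2-t_\gamma w+1$ modulo $q$. If $r\mid t_\gamma$, the discriminant $t_\gamma^2-4$ is a unit modulo $q$, so each root belongs to exactly one line. Lemma \ref{lemma:linear} with $n=A=1$ therefore gives
$$\E_{\chi\in\X}\overline\chi(\iota)\Theta_\chi(\gamma)=\begin{cases}2\cos(2\pi t_\gamma/q)& r\mid t_\gamma,\\ 0&\text{otherwise.}\end{cases}$$
By \eqref{eq:STF} and Lemma \ref{lemma:test},
$$\E_{\chi\in\X}\overline\chi(\iota)Z(\chi)=2\sum_{r\mid t}\cos^2\Big(\frac{2\pi t}{q}\Big)V\Big(\frac tX\Big)\sum_{t_\gamma=t}\frac{\log N\gamma_0}{\sqrt{t^2-4}}+O(q^{\eta}).$$
All terms of the sum are non-negative. The squared cosine is at least $1/2$ for a positive proportion of the multiples of $r$ in $[2X,3X]$. By \eqref{eq:siegel}, some $\chi\in\X$ satisfies
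\begin{equation}\label{eq:lower}
|Z(\chi)|\gg\frac{X}{r}\,q^{-\eta/8}=q^{2/3+7\eta/8}.
\end{equation}

We now bound $Z(\chi)$ from above. The number of $j$ with $|t_j|\leq T$ is $O(q^2(1+T)^2)$. By Lemma \ref{lemma:test}, the non-real $t_j$ thus contribute $O(1)$. Integrating by parts in the rest gives
$$Z(\chi)=-\int_0^\infty h'(T)R_\chi(T)\,dT+O(1)\ll T_1^{1/2}(\log q)\sup_{0\leq T\leq T_1}|R_\chi(T)|+1.$$
Comparing this with \eqref{eq:lower}, we find that
$$\sup_{0\leq T\leq T_1}|R_\chi(T)|\gg \frac{q^{2/3+\eta/8}}{\log q}.$$
For large $q$ the supremum therefore exceeds $q^{2/3}$. Since $T_1\leq q^\varepsilon$, the theorem follows. \qed

\section{Arbitrary characters}
For the lower bound in Theorem \ref{thm:every} we do not use a trace formula. By Lemma \ref{lemma:gauss}, the root numbers of suitable twists of $f$ depend multiplicatively on the twisting character. Averaging their functional equations then shows that all the forms in $H_k(q,\chi)$ have the same bias in one progression modulo $r^2$.

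\subsection{The lower bound}
Choose a character $\psi$ modulo $q$ whose parameter $a$ satisfies $2a\equiv-a(\chi)\pmod{r^2}$. Then $\psi$ is primitive. The character $\vartheta=\chi\psi^2$ has parameter zero, so it is a character modulo $r$.

Let $\xi$ be any character modulo $r^2$. Both $\psi\xi$ and $\chi\psi\xi=\overline\psi\vartheta\xi$ are primitive, so Section \ref{section:twists} applies to the twist of $f$ by $\psi\xi$. By \eqref{eq:root-number} and Lemma \ref{lemma:gauss}, its root number is $\kappa\,\xi(-a^2)$. Here $\kappa=\epsilon_k\psi(-1)\vartheta(-a)$ has modulus one and depends on neither $f$ nor $\xi$.

Take $y=1/q$ in \eqref{eq:fricke}, multiply by $\overline\xi(-a^2)$, and average over $\xi$. We obtain
$$\sum_{m\equiv-a^2\ (r^2)}\lambda_f(m)\psi(m)m^{(k-1)/2}e^{-2\pi m/q^2}=\kappa q^k\sum_{n\equiv1\ (r^2)}\overline{\lambda_f(n)\psi(n)}\,n^{(k-1)/2}e^{-2\pi n}.$$
The term $n=1$ dominates the right side, which is therefore $\kappa q^k(e^{-2\pi}+o(1))$ uniformly in $f$. Put $\Lambda(m)=\sum_fw_f\lambda_f(m)$. Averaging over $f$ gives
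\begin{equation}\label{eq:progression}
\sum_{m\equiv-a^2\ (r^2)}|\Lambda(m)|\,m^{(k-1)/2}e^{-2\pi m/q^2}\gg q^k.
\end{equation}

Since $|\Lambda(m)|\leq\tau(m)$, the terms with $m<q^{4/3}$ contribute $O(q^{2k/3+\varepsilon})$, and those with $m>q^2(\log q)^2$ contribute $O(1)$. On the other hand,
$$\sum_{m\equiv-a^2\ (r^2)}m^{(k-1)/2}e^{-2\pi m/q^2}\ll \frac{q^{k+1}}{r^2}.$$
So \eqref{eq:progression} forces $|\Lambda(m)|\gg r^2/q=q^{-1/3}$ for some $m$ in the remaining range. This $m$ is coprime to $q$ because $a$ is a unit. The statement about traces is the case $w_f=1/d$, since $d\gg q$. This proves the first part of Theorem \ref{thm:every}.

\subsection{The upper bound}
We use the Petersson formula \cite[Proposition 14.5]{IK04}, together with Lemma \ref{lemma:kloosterman} and the bound $J_{k-1}(x)\ll\min(1,x)$. They give
$$\sum_f\omega_f\lambda_f(m)-\delta_{m=1}\ll q^{1/6}\sum_{C\equiv0\ (q)}C^{-1/2+\varepsilon}\min\Big(1,\frac{\sqrt m}{C}\Big)\ll m^{1/4}q^{-5/6}(mq)^\varepsilon.$$
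This proves the second part of Theorem \ref{thm:every}. \qed

\end{document}
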